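\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Entire solutions as blow-up profiles for Coron's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
$$\Delta u+|u|^{\frac4{n-2}}u=0\ \text{ in }\Omega\setminus K,\qquad u=0\ \text{ on }\partial(\Omega\setminus K),$$
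where $\Omega\subset\R^n$, $n\ge3$, is a smooth bounded domain and $K$ is a small hole. We show that every nondegenerate finite energy solution in $\R^n$ is, up to a conformal transformation, the profile of a solution for every smooth hole of small capacity. For holes $\ep K$, each such sign-changing profile occurs with three different rates of concentration. If its nodal set is regular, these are the only rates. Finally, we construct one family of shrinking holes, diffeomorphic to balls, for which all finite energy solutions in $\R^n$, degenerate or not, are blow-up profiles.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$ and $p=\frac{n+2}{n-2}$. For a smooth bounded open set $D\subset\R^n$, consider
\begin{equation}\label{P}
\begin{cases}\Delta u+|u|^{p-1}u=0&\text{in }D,\\ u=0&\text{on }\partial D.\end{cases}
\end{equation}
There is no nontrivial solution if $D$ is strictly star-shaped \cite{Po}, and there is one if $D$ is an annulus \cite{KW}. Coron \cite{Co} found a positive solution in every domain with a small hole, and Bahri and Coron \cite{BC} in every domain with nontrivial $\mathbb Z_2$-homology. For positive solutions created by perturbations of small capacity, see Passaseo \cite{Pa}. In domains with a shrinking hole, sign-changing solutions have been built as towers \cite{MP,GMP} and as configurations with several peaks \cite{CMP}. Up to sign and scaling, each peak of these solutions is a copy of the positive solution $U(y)=[n(n-2)]^{\frac{n-2}4}(1+|y|^2)^{\frac{2-n}2}$ of
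\begin{equation}\label{Y}
\Delta Q+|Q|^{p-1}Q=0\ \text{ in }\R^n,\qquad Q\in D^{1,2}(\R^n)\setminus\{0\}.
\end{equation}

Problem \eqref{Y} also has many sign-changing solutions. Among them are those of Ding \cite{Di} and the crowns $Q_k$ of del Pino, Musso, Pacard and Pistoia \cite{dMPP}, in which $k$ negative bubbles surround $U$. Deng and Musso \cite{DM} used the nondegeneracy theorem of Musso and Wei \cite{MW} to show that, for large $k$, problem \eqref{P} in $\Omega\setminus \bar B(0,\ep)$ has a solution with profile $Q_k$, concentrating at the scale $\sqrt\ep$. Recently, Neves, Pistoia and Wang \cite{NPW} proved that every nondegenerate solution of \eqref{Y} is, up to a conformal transformation, a blow-up profile for the Brezis--Nirenberg problem in dimension $n\ge5$.

Our purpose is to find out which solutions of \eqref{Y} are profiles for Coron's problem, for which holes, and at which scales. We extend functions by zero and write
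$$\|u\|^2=\int_{\R^n}|\nabla u|^2,\qquad J(u)=\frac12\|u\|^2-\frac1{p+1}\int_{\R^n}|u|^{p+1}.$$
The group $G$ of orientation preserving M\"obius transformations preserves both quantities through the action
\begin{equation}\label{action}
g^*u=|g'|^{\frac{n-2}2}\,u\circ g ,
\end{equation}
where $|g'|$ is the conformal factor. Following \cite{DKM}, we call $Q$ \emph{nondegenerate} if the kernel of $\Delta+p|Q|^{p-1}$ in $D^{1,2}(\R^n)$ is the tangent space to the orbit of $Q$. Sign-changing examples are given in \cite{MW,MMW,NP,LS}.

By a \emph{hole} we mean the closure $K$ of a nonempty smooth bounded open set, not necessarily connected. We associate with it its capacity and a positive definite quadratic form on $\R^n$:
$$\cp(K)=\inf\{\|w\|^2:\ w=1\text{ on }K\},\qquad M_K(\zeta)=\inf\{\|w\|^2:\ w(y)-\zeta\cdot y\text{ is constant on }K\}.$$

Our first result holds for all nondegenerate profiles and all holes of small capacity.

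\begin{theorem}\label{T1}
Let $Q$ be a nondegenerate solution of \eqref{Y}. There are $\delta_0,C>0$, depending only on $Q$, with the following property. If $\Omega$ is a smooth bounded domain, $K\subset\Omega$ is a hole and
$$\delta:=\frac{\cp(K)}{\dist(K,\partial\Omega)^{n-2}}\le\delta_0,$$
then \eqref{P} has a solution $u$ in $D=\Omega\setminus K$ such that, for some $g\in G$,
$$\|u-g^*Q\|^2\le C\sqrt\delta,\qquad 0<J(u)-J(Q)\le C\sqrt\delta .$$
If $Q$ changes sign, so does $u$.
\end{theorem}

The diameter of $K$ need not be small. For instance, $K$ may be a thin tube or a union of many small balls.

We can say much more when the hole shrinks with a fixed shape. Let $0\in\Omega$, $0\in K$ and
$$\Omega_\ep=\Omega\setminus\ep K,\qquad K_1=K,\qquad K_2=\{x/|x|^2:\ x\notin\Omega\}\cup\{0\}.$$
For $h\in G$ put $W_1=h^*Q$ and $W_2(y)=|y|^{2-n}W_1(y/|y|^2)$. Both functions are of class $C^3$ on $\R^n$. For $i=1,2$ define
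\begin{equation}\label{Psi}
\begin{aligned}
&a_i=n-2,&&\Psi_i(h)=\tfrac12\cp(K_i)W_i(0)^2,&&\text{if }W_i(0)\ne0,\\
&a_i=n,&&\Psi_i(h)=\tfrac12M_{K_i}(\nabla W_i(0)),&&\text{if }W_i(0)=0,\ \nabla W_i(0)\ne0 .
\end{aligned}
\end{equation}
We call $a=(a_1,a_2)$ the \emph{type} of $h$. The elements of type $a$ form a submanifold $\cM_a$ of $G$, on which we set $\Psi=\Psi_1+\Psi_2$. If $Q$ changes sign, all four manifolds $\cM_a$ are nonempty.

\begin{theorem}\label{T2}
Let $Q$ be a nondegenerate solution of \eqref{Y}.

{\rm(i)} Each connected component of each $\cM_a$ contains a compact set $\cK$ of critical points of $\Psi$ with the following property. For all small $\ep$ there are $h_\ep\in\cK$ and a solution $u_\ep$ of \eqref{P} in $\Omega_\ep$ such that, with $\la_\ep=\ep^{\frac{a_1}{a_1+a_2}}$,
\begin{equation}\label{asy}
\big\|\la_\ep^{\frac{n-2}2}u_\ep(\la_\ep\,\cdot)-h_\ep^*Q\big\|\to0,\qquad J(u_\ep)=J(Q)+\big(\Psi(h_\ep)+o(1)\big)\,\ep^{\frac{a_1a_2}{a_1+a_2}}.
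\end{equation}

{\rm(ii)} Assume that $0$ is a regular value of $Q$ and of its Kelvin transform. Let $u_\ep$ solve \eqref{P} in $\Omega_\ep$ along a sequence $\ep\to0$, with $\inf_{g\in G}\|u_\ep-g^*Q\|\to0$. Then a subsequence satisfies \eqref{asy} for some type $a$, with $h_\ep$ equal to a fixed critical point of $\Psi$ on $\cM_a$.

{\rm(iii)} Let $Q=Q_k$ be one of the nondegenerate crowns of \cite{MW}, with $k$ large. For all small $\ep$ there is a solution satisfying \eqref{asy} with $a_1=a_2=n-2$ and
$$h_\ep(y)=\frac{O_\ep y}{d},\qquad O_\ep\in SO(n),\qquad d=\Big(\frac{\cp (K_1)}{\cp (K_2)}\Big)^{\frac1{2n-4}} .$$
\end{theorem}

When $K$ is a ball, (iii) recovers the existence result of \cite{DM}. By (i), every nondegenerate sign-changing $Q$ concentrates at each of the scales
$$\ep^{\frac12},\qquad \ep^{\frac{n}{2n-2}},\qquad \ep^{\frac{n-2}{2n-2}} .$$
The last two occur when the hole, respectively the point at infinity, lies on the nodal set of the profile. Part (ii) shows that the domain selects the conformal representative of $Q$. For example, a critical point of type $(n-2,n-2)$ satisfies $\nabla W_1(0)=\nabla W_2(0)=0$.

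For suitable holes we need neither a hypothesis on $Q$ nor a conformal transformation.

\begin{theorem}\label{T3}
{\rm(i)} There are holes $K^\ep\subset B(0,\ep)$, $0<\ep<1$, diffeomorphic to a closed ball and depending only on $n$ and $\ep$, with the following property. For every smooth bounded domain $\Omega\ni0$ and every solution $Q$ of \eqref{Y}, problem \eqref{P} in $\Omega\setminus K^\ep$ has solutions $u_\ep$, for all small $\ep$, such that
$$\la_\ep^{\frac{n-2}2}u_\ep(\la_\ep\,\cdot)\to Q\quad\text{in }D^{1,2}(\R^n),\qquad\text{for some }\la_\ep\to0.$$

{\rm(ii)} For every solution $Q$ of \eqref{Y} there are points $y_1,\dots,y_m\in\R^n\setminus\{0\}$ with the following property. For every smooth bounded domain $\Omega\ni0$ and all small $\ep$, there are $\rho_{j,\ep}\in[C^{-1},C]$ and a solution $u_\ep$ of \eqref{P} in $\Omega\setminus\big(\bar B(0,\ep)\cup\bigcup_j\bar B(\sqrt\ep\,y_j,\ep\rho_{j,\ep})\big)$ such that
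$$\big\|\ep^{\frac{n-2}4}u_\ep(\sqrt\ep\,\cdot)-Q\big\|^2+|J(u_\ep)-J(Q)|\le C\ep^{\frac{n-2}2}.$$
Here $C$ does not depend on $\ep$.
\end{theorem}

We leave open whether a degenerate $Q$ must be a profile for a prescribed hole, such as a single ball. We also leave open the classification in Theorem \ref{T2}(ii) for profiles with singular zeros.

Our main tool is the exact formula \eqref{exact} for the Lagrange multipliers of the finite dimensional reduction. It has no nonlinear remainder, so it remains useful when the leading terms vanish on the nodal set. Several other ingredients are borrowed. The bilinear form in \eqref{exact} is the $u$-capacity of spectral perturbation theory, see \cite{ABLM}. Lemma \ref{block} is a classical retraction argument \cite{Con}, which is used in \cite{NPW} for the same purpose. Profiles with a zero at infinity were used by Sun, Wei and Yang \cite{SWY} for the Brezis--Nirenberg problem. Theorem \ref{T3}(i) relies on homogenization in perforated domains \cite{CM,DMM} and on persistence under domain perturbation, in the spirit of \cite{Da}.

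Section \ref{S2} describes the building blocks and Section \ref{S3} their projections. Section \ref{S4} expands the leading term of the energy. In Section \ref{S5} we state the reduction and prove the theorems. The linear and nonlinear problems are solved in Sections \ref{S6} and \ref{S7}. The Appendix contains a geometric lemma and the analysis of the crowns.

\section{Building blocks: entire solutions and the conformal group}\label{S2}

We identify $\R^n\cup\{\infty\}$ with $S^n$ by the inverse stereographic projection $\pi_1$, and put $\pi_2(y)=\pi_1(y/|y|^2)$. From now on, integrals and function spaces refer to $S^n$. Let
$$\beta=\tfrac{n(n-2)}4,\qquad\Lambda=-\Delta+\beta,\qquad f(t)=|t|^{p-1}t .$$
We endow $H=H^1(S^n)$ with the product $\langle\varphi,\psi\rangle=\int\nabla\varphi\cdot\nabla\psi+\beta\varphi\psi$. With the notation \eqref{action}, the map $\varphi\mapsto\varphi_i:=\pi_i^*\varphi$ is an isometry of $H$ onto $D^{1,2}(\R^n)$ which preserves the $L^{p+1}$ norm. We denote by $v$ the function with $v_1=Q$. It solves $\Lambda v=f(v)$ and is of class $C^3$ by standard regularity theory.

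Every $g\in G$ can be written uniquely as
\begin{equation}\label{KAN}
g=O\circ S_{\la,\xi},\qquad O\in SO(n+1),\qquad S_{\la,\xi}(x)=\frac{x-\xi}\la,\quad \la>0,\ \xi\in\R^n.
\end{equation}
We fix a right invariant metric on $G$. For $X$ in the Lie algebra, $\partial_X$ is the derivative at $t=0$ along $t\mapsto e^{tX}g$, and $X\varphi=\frac d{dt}(e^{tX})^*\varphi|_{t=0}$. The finite dimensional space
$$\cZ=\{Z\in H:\ \Lambda Z=f'(v)Z\}\subset C^2(S^n)$$
contains all the functions $Xv$. Nondegeneracy means that it contains no others.

\begin{lemma}\label{nodal}
The set $\Sigma=\{v=|\nabla v|=0\}$ has finite $(n-2)$-dimensional Hausdorff measure, hence zero capacity. The set $\{v=0\}\setminus\Sigma$ is a $C^\infty$ hypersurface, nonempty if $v$ changes sign, and the restriction of $\nabla v$ to it is $C^\infty$.
\end{lemma}

\begin{proof}
By \cite{NV}, the singular set of a nontrivial solution of a linear elliptic equation, with Lipschitz leading coefficients and bounded lower order coefficients, has locally finite $(n-2)$-dimensional measure. This applies to $v$. In particular $\Sigma$ does not disconnect $S^n$, so a sign-changing $v$ has regular zeros.

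Near a regular zero, in a suitable conformal chart, write the level set $\{Q=t\}$ as $y_n=\varphi(y',t)$. Then $\varphi$ solves a quasilinear elliptic equation. Its coefficients are smooth functions of $D\varphi$, and its right hand side $f(t)$ does not depend on $y'$. Repeated differentiation in $y'$ and Schauder estimates show that all derivatives $\partial^\alpha_{y'}\varphi$ are $C^2$. Hence $\varphi(\cdot,0)$ and $D\varphi(\cdot,0)$ are smooth.
\end{proof}

The type of $h$ is determined by the positions of $h(0)$ and $h(\infty)$ relative to the nodal set, and $h\mapsto(h(0),h(\infty))$ is a submersion. Therefore $\cM_a$ and $\Psi|_{\cM_a}$ are smooth. Given $a$, we extend $\Psi_1,\Psi_2$ to $C^2$ functions on $G$ by the formulas \eqref{Psi}, and set
$$s_i(h)=W_i(0),\qquad I=\{i:\ a_i=n\}.$$
Locally, $\cM_a$ is given by the equations $s_i=0$, $i\in I$. Their differentials are independent on $\cM_a$, because translating one of $W_1,W_2$ does not change the value of the other at $0$.

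\begin{lemma}\label{slice}
The set $\cN_a=\{h\in\cM_a:\ a_1\Psi_1=a_2\Psi_2\}$ is a smooth manifold, and $(h,t)\mapsto h(e^t\,\cdot)$ is a diffeomorphism of $\cN_a\times\R$ onto $\cM_a$. In these coordinates
\begin{equation}\label{prod}
\Psi(h,t)=\Psi(h)\,\frac{a_2e^{a_1t}+a_1e^{-a_2t}}{a_1+a_2}.
\end{equation}
For every $c>0$, the set $\{h\in\cN_a:\ \Psi\geq c\}$ is compact.
\end{lemma}

\begin{proof}
The dilation multiplies $\Psi_1$ by $e^{a_1t}$ and $\Psi_2$ by $e^{-a_2t}$. This proves all but the last statement. If $h=O\circ S_{\la,\xi}\in\cM_a$, then
$$\Psi_1(h)\le C\Big(\frac{\la}{\la^2+|\xi|^2}\Big)^{a_1},\qquad\Psi_2(h)\le C\la^{a_2}.$$
On the set in question both $\Psi_i$ are bounded away from zero. Hence $(\la,\xi)$ stays in a compact subset of $(0,\infty)\times\R^n$, and limit points still have type $a$.
\end{proof}

We call a nonempty compact set $\cK\subset\cN_a$ a \emph{maximum set} if $\Psi$ is constant on $\cK$ and strictly smaller at all other points of some neighborhood of $\cK$ in $\cN_a$. By Lemma \ref{slice}, each component of $\cM_a$ contains a maximum set, and maximum sets consist of critical points of $\Psi|_{\cM_a}$.

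\section{The first approximation}\label{S3}

We keep $v$ fixed and let $G$ move the complement of the domain. For a closed set $F\subset S^n$, let $H_F=H^1_0(S^n\setminus F)$. This is the space of functions in $H$ which vanish quasi everywhere (q.e.) on $F$. Let $P_F$ be the orthogonal projection onto $H_F$. Our first approximation is $P_Fv$. Set
$$\Pi_F={\rm Id}-P_F,\qquad \cC_F(\varphi,\psi)=\langle\Pi_F\varphi,\Pi_F\psi\rangle,\qquad T_F=P_F\Lambda^{-1}.$$
The function $\Pi_F\varphi$ has least norm among those equal to $\varphi$ q.e.\ on $F$. The operator $T_F$ solves the Dirichlet problem in $S^n\setminus F$, so $|T_F\varphi|\le\Lambda^{-1}|\varphi|$. Conformal invariance gives
\begin{equation}\label{inv}
\cC_{gF}(\varphi,\psi)=\cC_F(g^*\varphi,g^*\psi).
\end{equation}

The number $\kappa(F)=\cC_F(1,1)$ is the capacity of $F$ in $S^n$, and $w_F=\Pi_F1$ satisfies $0\le w_F\le1$. We recall that $\kappa$ is monotone, subadditive and continuous along decreasing sequences of closed sets. Also $\kappa(F)\ge\beta|F|$, and $\kappa(K)\le2^{n-2}\cp(K)$ for a hole $K\subset\R^n$.

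We fix $q=2np$. Then $f:L^q\to L^{2n}$ is of class $C^1$, and $\Lambda^{-1}:L^{2n}\to C^{1,1/2}$ is bounded.

\begin{lemma}
For closed sets $E,F$ and $\tau>0$,
\begin{gather}
\tau^2\kappa(F\cap\{|\varphi|\ge\tau\})\le\|\Pi_F\varphi\|^2\le C\|\varphi\|_{C^1}^2\,\kappa(F),\label{cap1}\\
\|\Pi_F\varphi\|_{L^2}\le o(1)\|\Pi_F\varphi\|\quad\text{as }\kappa(F)\to0,\text{ uniformly in }\varphi\in H,\label{cap2}\\
\|(T_E-T_{E\cup F})\varphi\|_{L^q}\le C\kappa(F)^{1/q}\|\varphi\|_{L^{2n}},\label{cap3}
\end{gather}
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
For \eqref{cap1}, use the competitors $|\Pi_F\varphi|/\tau$ and $\varphi w_F$.

Let $\kappa(F_l)\to0$ and let $z_l$ be a unit vector in the range of $\Pi_{F_l}$. By \eqref{cap1}, $\langle z_l,\psi\rangle=\langle z_l,\Pi_{F_l}\psi\rangle\to0$ for smooth $\psi$. Thus $z_l\rightharpoonup0$, and Rellich's theorem gives \eqref{cap2}.

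Finally let $z=(T_E-T_{E\cup F})\varphi$ and $b=\|T_E\varphi\|_{L^\infty}\le C\|\varphi\|_{L^{2n}}$. The functions $(\pm z-bw_F)^+$ belong to $H_{E\cup F}$, and both $z$ and $w_F$ are orthogonal to this space. Hence these functions vanish, that is, $|z|\le bw_F$. Since $\int w_F^q\le\int w_F^2\le C\kappa(F)$, we obtain \eqref{cap3}.
\end{proof}

\section{The expansion of the energy}\label{S4}

The reduced energy and its gradient will be expressed through $\cC_F$. We now expand this form when $F$ is a union of small pieces. No relation between their sizes is assumed.

\begin{proposition}\label{exp}
Let $K_1,\dots,K_m$ be holes. Let $\pi_i:\R^n\cup\{\infty\}\to S^n$ be conformal diffeomorphisms such that the points $x_i=\pi_i(0)$ are distinct, and write $\varphi_i=\pi_i^*\varphi$. Put $F_i=\pi_i(r_iK_i)$ and $F=\bigcup F_i$. Then, as $\max r_i\to0$,
$$\cC_F(\varphi,\psi)=\sum_ir_i^{n-2}\cp(K_i)\,\alpha_i(\varphi)\,\bar\alpha_i(\psi)+\sum_ir_i^n\big[M_{K_i}(\nabla\varphi_i(0),\nabla\psi_i(0))+o(1)\big].$$
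Here $\alpha_i,\bar\alpha_i$ are linear functionals depending on the radii, and both $\alpha_i(\varphi)$ and $\bar\alpha_i(\varphi)$ equal $\varphi_i(0)+o(1)$. All errors are uniform for $\varphi,\psi$ in bounded subsets of $C^{1,1/2}$.
\end{proposition}

\begin{proof}
Let $\nu_i$ be the equilibrium probability measure of $K_i$, and put $\bar\alpha_i(\psi)=\int\psi_i(r_iy)\,d\nu_i(y)$. Let $w^i\in H$ be such that $\pi_i^*w^i$ is the Newtonian equilibrium potential of $r_iK_i$. Then
$$\Pi_Fw^i=w^i,\qquad\langle w^i,\psi\rangle=r_i^{n-2}\cp(K_i)\,\bar\alpha_i(\psi).$$
For $j\neq i$ we have $w^j\to0$ in $C^2$ near $x_i$. So the matrix $\bar\alpha_i(w^j)$ tends to the identity. Hence there are unique numbers $\alpha_j(\varphi)=\varphi_j(0)+o(1)$ such that $\varphi^\circ=\varphi-\sum\alpha_j(\varphi)w^j$ is annihilated by every $\bar\alpha_i$. It follows that
$$\cC_F(\varphi,\psi)=\sum_i\alpha_i(\varphi)\langle w^i,\psi\rangle+\cC_F(\varphi^\circ,\psi^\circ).$$
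By polarization, it remains to expand $\|\Pi_F\varphi^\circ\|^2$.

On $K_i$, the function $r_i^{-1}\varphi^\circ_i(r_iy)$ coincides with
$$r_i^{-1}\Big(\varphi_i-\alpha_i(\varphi)-\sum_{j\ne i}\alpha_j(\varphi)\pi_i^*w^j\Big)(r_iy).$$
This function has zero $\nu_i$-average, and its gradient tends to $\nabla\varphi_i(0)$ locally uniformly. So it converges in $C^1_{\rm loc}$ to $\nabla\varphi_i(0)\cdot y+c$, where $c$ makes the $\nu_i$-average vanish. This $c$ is the optimal constant in the definition of $M_{K_i}$, since optimality means orthogonality to the equilibrium potential. By scaling,
\begin{equation}\label{one}
\|\Pi_{F_i}\varphi^\circ\|^2=r_i^n\big[M_{K_i}(\nabla\varphi_i(0))+o(1)\big].
\end{equation}

Fix smooth cut-off functions $\theta_i$ with disjoint supports, equal to $1$ near $x_i$. Any $z\perp H_F$ is the sum of the functions $\Lambda^{-1}(\theta_i\Lambda z)\perp H_{F_i}$. If $z^i\perp H_{F_i}$, $z^j\perp H_{F_j}$ and $i\neq j$, then \eqref{cap2} gives
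$$\langle z^i,z^j\rangle=\langle z^i,\theta_iz^j\rangle-\langle\theta_iz^i,z^j\rangle=\int\nabla\theta_i\cdot(z^j\nabla z^i-z^i\nabla z^j)=o(\|z^i\|\,\|z^j\|).$$
Therefore $\|z\|^2=(1+o(1))\sum\|\Pi_{F_i}z\|^2$. We take $z=\Pi_F\varphi^\circ$ and use \eqref{one}.
\end{proof}

\section{Scheme of the proof}\label{S5}

Let $N=\dim\cZ$. Choose smooth functions $\chi_1,\dots,\chi_N$ such that $\ell(\varphi)=(\int\varphi\chi_j)_j$ defines an isomorphism from $\cZ$ to $\R^N$, and let $\cY$ be their span. We look for $(u,\chi)\in H\times\cY$ such that
\begin{equation}\label{NL}
u=T_F(f(u)+\chi),\qquad\ell(u-v)=0.
\end{equation}
If $\chi=0$, then $u$ solves the Dirichlet problem for $\Lambda u=f(u)$ in $S^n\setminus F$. The associated linear operators are
$$L_{F,V}(\phi,\chi)=\big(\phi-T_F(V\phi+\chi),\ \ell(\phi)\big),\qquad L=L_{\emptyset,f'(v)}.$$
The next three propositions are proved in Sections \ref{S6} and \ref{S7}. The first two do not require nondegeneracy.

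\begin{proposition}\label{lin}
Let $(\mathcal X,s)$ be one of the pairs $(H,\frac n2)$, $(L^q,\frac q{p-1})$, $(C^{1,1/2},2n)$. In the last case let $F=\emptyset$. Then $L:\mathcal X\times\cY\to\mathcal X\times\R^N$ is invertible, and $L_{F,V}\to L$ in operator norm as $\kappa(F)+\|V-f'(v)\|_{L^s}\to0$.
\end{proposition}

\begin{proposition}\label{non}
There are $\kappa_0>0$ and a neighborhood of $(v,0)$ in $H\times\cY$ in which \eqref{NL} has exactly one solution $(u_F,\chi_F)$ whenever $\kappa(F)<\kappa_0$. It depends continuously on $P_F$ in the strong operator topology. Put
$$\tilde u_F=\Lambda^{-1}(f(u_F)+\chi_F),\qquad\cE(F)=J(u_F)-J(v).$$
As $\kappa(F)\to0$, we have $\chi_F\to0$ and $\tilde u_F\to v$ in $C^{1,1/2}$, and
\begin{equation}\label{energy}
2\cE(F),\quad\|u_F-v\|^2,\quad\cC_F(\tilde u_F,\tilde u_F)\quad\text{all equal}\quad(1+o(1))\,\cC_F(v,v).
\end{equation}
Moreover there are linear maps $Z\mapsto\tilde Z$ from $\cZ$ to $C^{1,1/2}$, which converge to the inclusion as $\kappa(F)\to0$, such that
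\begin{equation}\label{exact}
\int\chi_FZ=\cC_F(\tilde u_F,\tilde Z)\qquad\text{for all }Z\in\cZ.
\end{equation}
\end{proposition}

\begin{proposition}\label{red}
Let $Q$ be nondegenerate and $\kappa_0$ small. The function $\Phi(g)=\cE(gF)$ is of class $C^{2,\gamma}$ on the open set $\{g:\kappa(gF)<\kappa_0\}$, for some $\gamma>0$, with local bounds independent of $F$ and $g$. The quantities $|\nabla\Phi(g)|$ and $|\chi_{gF}|$ are uniformly comparable, and
\begin{equation}\label{grad}
\partial_X\Phi(g)=\cC_{gF}(\tilde u_{gF},\zeta_X),
\end{equation}
where $\zeta_X\to Xv$ in $C^{1,1/2}$ as $\kappa(gF)\to0$, uniformly for $|X|\le1$.
\end{proposition}

Thus each critical point $g$ of $\Phi$ gives a solution $g^*u_{gF}$ in $S^n\setminus F$. We decrease $\kappa_0$ so that $\kappa_0<\beta|S^n|/2$ and, whenever $\kappa(F)<\kappa_0$,
\begin{equation}\label{comp}
\tfrac14\|\Pi_Fv\|^2\le\cE(F)\le C\kappa(F),\qquad\|u_F-v\|^2\le4\cE(F)\le\tfrac14\|v\|^2 .
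\end{equation}

\subsection*{Holes of small capacity}
We shall apply a mountain pass argument to $-\Phi$. The difficulty is that $\cE(F)$ can be tiny while $\kappa(F)$ is not, namely when $F$ lies close to the nodal set. A deformation could therefore leave the region where $\Phi$ is defined. The following lemma prevents this.

\begin{lemma}\label{escape}
For each $\kappa_1\in(0,\kappa_0)$ there is $\eta>0$ with the following property. If $\kappa(F)=\kappa_1$, there is a path $O_t$, $0\le t\le1$, in $SO(n+1)$ such that $O_0={\rm Id}$, $\cE(O_tF)\ge\cE(F)$ for all $t$, and $\cE(O_1F)\ge\eta$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for $\eta=1/l$ and $F=F_l$. Then $\cE(F_l)<1/l$, so $\Pi_{F_l}v\to0$. Let $(X_i)$ be a basis of the Lie algebra of $SO(n+1)$. As $\tau\downarrow0$, the compact sets $\Sigma_\tau=\{|v|\le\tau,\ |X_iv|\le\tau\text{ for all }i\}$ decrease to $\Sigma$. By Lemma \ref{nodal} we can fix $\tau$ with $\kappa(\Sigma_\tau)\le\kappa_1/2$. Subadditivity and \eqref{cap1} give
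$$\tfrac12\tau^2\kappa_1\le\|\Pi_{F_l}v\|^2+\sum_i\|\Pi_{F_l}X_iv\|^2.$$
Along a subsequence, therefore, $\|\Pi_{F_l}Xv\|\ge b>0$ for some $X=X_i$.

Rotations preserve $\kappa$. By Proposition \ref{red}, a subsequence of the functions $\varphi_l(t)=\cE(e^{tX}F_l)$ converges in $C^2_{\rm loc}$ to some $\varphi$. We have $\varphi(0)=0$. Since $(e^{tX})^*v=v+tXv+o(t)$ in $H$, \eqref{inv} and \eqref{comp} give $\varphi(t)\ge\frac14b^2t^2-o(t^2)$. Hence $\varphi''(0)>0$, and $\varphi_l''\ge c>0$ on a fixed interval $[-t_0,t_0]$ for large $l$. On one side of $0$, the function $\varphi_l$ then increases with $|t|$ and reaches at least $ct_0^2/2$. This contradicts the choice of $F_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By scaling we may assume $\dist(K,\partial\Omega)=1$. Let $F=S^n\setminus D$ and write $\kappa(g)=\kappa(gF)$. By \eqref{inv} and \eqref{cap1}, this function is continuous, and $\kappa(g')\le C_1\kappa(g)$ if $\dist(g,g')\le1$, where $C_1\geq1$ depends only on $n$. Put $\kappa_1=\kappa_0/(4C_1)$ and take $\eta$ from Lemma \ref{escape}.

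\emph{Step 1: a barrier.} Let $\la_0^{n-2}=\sqrt\delta$. In the coordinates \eqref{KAN}, set
$$\cU=\{g:\ \la<\la_0,\ \dist(\xi,K)<\tfrac12\}.$$
Let $g\in\partial\cU$. The complement of $\Omega$ does not meet $B(\xi,\frac12)$, so its image under $g$ has capacity at most $C\la_0^{n-2}$. The same holds for $K$ if $\dist(\xi,K)=\frac12$. Otherwise $\la=\la_0$ and $\kappa(gK)\le C\delta\la_0^{2-n}$. For small $\delta_0$ we conclude that
\begin{equation}\label{barrier}
\kappa\le C\sqrt\delta<\kappa_1\quad\text{and}\quad\Phi\le C\sqrt\delta<\eta/2\qquad\text{on }\partial\cU.
\end{equation}
Thus $\{\kappa\ge\kappa_1\}$ is the union of two disjoint closed sets $G_0\subset\cU$ and $G_1\subset G\setminus\cU$. Both are nonempty. Indeed, if $\xi$ is an interior point of $K$ or of $\R^n\setminus\Omega$ and $\la$ is small, then $gF$ contains a hemisphere.

\emph{Step 2: a Palais--Smale sequence.} Let $\Gamma$ be the set of paths in $\{\kappa<\kappa_0\}$ from $G_0\cap\{\Phi\ge\eta\}$ to $G_1\cap\{\Phi\ge\eta\}$. Any path in $G$ from $G_0$ to $G_1$ has a subpath from $G_0$ to $G_1$ which lies in $\{\kappa\le\kappa_1\}$. Left multiplication by rotations preserves $\kappa$ and $\cU$. So we can prolong this subpath at both ends, by Lemma \ref{escape}, to an element of $\Gamma$ lying in $\{\kappa\le\kappa_1\}$. Since $G$ is connected, $\Gamma\neq\emptyset$. When applied to an element of $\Gamma$, this operation does not decrease the minimum of $\Phi$.

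We have $\Phi>0$ by \eqref{comp}, because $F$ has interior points and the nodal set has none. Together with \eqref{barrier}, this gives
$$0<c:=\sup_{\gamma\in\Gamma}\ \min_\gamma\Phi\le C\sqrt\delta<\eta/2 .$$
We claim that there are $g_l$ with
$$\kappa(g_l)<\kappa_0/2,\qquad\Phi(g_l)\to c,\qquad\nabla\Phi(g_l)\to0.$$
If not, there is $0<b<\min(1,\eta/4)$ such that $|\nabla\Phi|\ge b$ on $\{\kappa<\kappa_0/2,\ |\Phi-c|\le2b\}$. Choose $\gamma\in\Gamma$ in $\{\kappa\le\kappa_1\}$ with $\min_\gamma\Phi>c-b^2$. Move it for unit time along $\theta(\Phi)\nabla\Phi/|\nabla\Phi|$, where the cut-off $0\le\theta\le1$ equals $1$ on $[c-b,c+b]$ and is supported in $(c-2b,c+2b)$. The path stays in $\{\kappa\le\kappa_0/4\}$, its endpoints do not move, and at the end $\Phi>c$ on it. This contradicts the definition of $c$.

\emph{Step 3: compactness.} Write $g_l=O_l\circ S_{\la_l,\xi_l}$ with $O_l\to O$, and suppose that $g_l$ has no convergent subsequence. Put $D_l=(D-\xi_l)/\la_l$. Since $D$ is smooth and bounded, along a subsequence one of three cases occurs.

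If the spherical measure of $D_l$ tends to zero, we contradict $\kappa(g_l)<\beta|S^n|/2$. If $D_l$ contains balls $B(0,R_l)$ with $R_l\to\infty$, then $\kappa(g_l)\to0$, which contradicts $c>0$. In the remaining case $D_l$ converges locally to a half-space. Since $\chi_{g_lF}\to0$, a weak limit of $O_l^*u_{g_lF}$ is a finite energy solution in this half-space, with zero boundary values. It is nonzero, because its distance from $O^*v$ is at most $\|v\|/2$ by \eqref{comp}. No such solution exists, by Pohozaev's identity and unique continuation \cite{EL}.

Hence $\Phi$ has a critical point $g$ at level $c$. The solution $u=g^*u_{gF}$ satisfies the required bounds by \eqref{comp}. If $Q$ changes sign, so does $u$ for small $\delta_0$, by the Sobolev inequality.
\end{proof}

\subsection*{Shrinking holes}
For $\la>0$, the complement of $\la^{-1}\Omega_\ep$ in $S^n$ is
$$F=\pi_1(r_1K_1)\cup\pi_2(r_2K_2),\qquad r_1=\ep/\la,\quad r_2=\la.$$
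Let $\Phi(h)=\cE(hF)$ and fix a type $a$. We combine \eqref{grad}, \eqref{inv} and Proposition \ref{exp}, noting that $\partial_X(h^*v)=h^*Xv$. As $r_1,r_2\to0$ we obtain, uniformly on compact subsets of $G$,
\begin{equation}\label{dPhi}
d\Phi=\sum_{i=1}^2r_i^{a_i}\big(d\Psi_i+o(1)\big)+\sum_{i\in I}q_i\big(ds_i+o(1)\big),
\end{equation}
where
\begin{equation}\label{qi}
q_i=r_i^{n-2}\cp(K_i)\,\alpha_i(h^*\tilde u_{hF})=r_i^{n-2}\cp(K_i)\big(s_i+o(1)\big).
\end{equation}
The numbers $q_i$ act as Lagrange multipliers for the constraints $s_i=0$.

\begin{lemma}\label{block}
Let $A$ be a nonempty compact manifold with possibly empty boundary, $B$ a closed box, and $\Phi$ a $C^1$ function near $A\times B$. Suppose that at each boundary point of $A\times B$ there is a vector $Y$ such that $d\Phi[Y]<0$, $Y$ points strictly outward across $\partial A\times B$ if the point lies there, and $Y$ points strictly inward across each face of $A\times\partial B$ containing the point. Then $\Phi$ has a critical point in $A\times B$.
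\end{lemma}

\begin{proof}
The conditions on $Y$ are open and convex. If there is no critical point, a partition of unity gives a smooth field $Y$ which satisfies them and has $d\Phi[Y]<0$ on all of $A\times B$. Every orbit then leaves $A\times B$ in finite time, transversally through $\partial A\times B$. The exit time is continuous, so $A\times B$ deformation retracts onto $\partial A\times B$. This contradicts $H_{\dim A}(A,\partial A;\mathbb Z_2)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(i)} and {\rm(iii)}]
We prove the conclusion of (i) for an arbitrary maximum set $\cK\subset\cN_a$. Part (iii) then follows from Lemma \ref{crown}. Take $\la=\la_\ep$, so that
$$r_1^{a_1}=r_2^{a_2}=\sigma:=\ep^{\frac{a_1a_2}{a_1+a_2}},$$
and put $\mu_i=q_i/\sigma$.

By Sard's theorem there are regular values $c$ of $\Psi|_{\cN_a}$ just below $\Psi(\cK)$. Let $A$ be the part of $\{\Psi\ge c\}\subset\cN_a$ near $\cK$. It is a compact manifold with boundary. Fix a small $\tau>0$. Near $A\times[-\tau,\tau]\subset\cM_a$ we use the coordinates $(h,t,s)$ on $G$, where $(h,t)$ is given by a tubular projection onto $\cM_a$ and $s=(s_i)_{i\in I}$. Let
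$$B=[-\tau,\tau]\times[-\tau',\tau']^I,\qquad Y_0=(-\nabla_{\cN_a}\Psi(h),\,-t,\,0).$$
By \eqref{prod}, for small $\tau'>0$ there is $b>0$ such that $d\Psi[Y_0]\le-2b$ at the points of $A\times B$ where $h\in\partial A$ or $|t|=\tau$. Choose $\theta>0$ with $\theta\sum_{i\in I}|\partial_{s_i}\Psi|\le b$ on $A\times B$, and put
$$Y=Y_0-\theta\sum_{i\in I}{\rm sgn}(\mu_i)\,\partial_{s_i}.$$
By \eqref{dPhi},
$$\sigma^{-1}d\Phi[Y]\le d\Psi[Y_0]+b+o(1)-(\theta-o(1))\sum_{i\in I}|\mu_i|.$$
For small $\ep$, this is negative where $h\in\partial A$ or $|t|=\tau$. Where $|s_i|=\tau'$, \eqref{qi} shows that $\mu_i$ has the sign of $s_i$ and that $|\mu_i|\to\infty$. There the right hand side is again negative, and $Y$ points inward. So Lemma \ref{block} gives a critical point of $\Phi$ in $A\times B$.

Letting $A\times B$ shrink to $\cK$ slowly as $\ep\to0$, we obtain critical points whose distance from $\cK$ tends to zero. Let $h_\ep$ be a nearest point of $\cK$. The corresponding solutions satisfy the first part of \eqref{asy}. At these critical points, \eqref{dPhi} and the independence of the $ds_i$ show that the $\mu_i$ are bounded. Also $s_i\to0$ for $i\in I$. By \eqref{energy} and Proposition \ref{exp},
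$$2\sigma^{-1}\Phi=(1+o(1))\Big(2\Psi+\sum_{i\in I}\mu_i(s_i+o(1))+o(1)\Big)=2\Psi(h_\ep)+o(1).$$
This is the second part of \eqref{asy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(ii)}]
We pass to subsequences freely.

\emph{Step 1: the solutions come from the reduction.} Choose $g_\ep$ such that $u:=(g_\ep^{-1})^*u_\ep\to v$ in $H$. Since the $\chi_j$ are smooth, the maps $g\mapsto\ell(g^*u)$ converge in $C^1_{\rm loc}$ to $g\mapsto\ell(g^*v)$. By nondegeneracy, the limit is a submersion at the identity. After a correction of $g_\ep$ we may therefore assume that $\ell(u-v)=0$.

The function $u$ vanishes on $F=F_1\cup F_2$, where $F_1=g_\ep(\ep K)$ and $F_2=g_\ep(S^n\setminus\Omega)$. As $v\ne0$ almost everywhere, $|F|\to0$. Put $\rho_i=\diam F_i$. Lemma \ref{fat} gives $|F_i|\ge c\rho_i^n$. Hence $\rho_i\to0$ and $\kappa(F)\to0$. By uniqueness, $u=u_F$ and $\chi_F=0$. Writing $\tilde u=\tilde u_F$, we deduce from \eqref{exact} that
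\begin{equation}\label{orth}
\|\Pi_F\tilde u\|\le\|\Pi_F(\tilde Z-\tilde u)\|\qquad\text{for all }Z\in\cZ.
\end{equation}
We may assume that $F_i$ converges to a point $x_i$.

\emph{Step 2: $x_1\ne x_2$.} Suppose that $x_1=x_2=x$. Pick $z_i\in F_i$ and let $B_i=B(z_i,3\rho_i)$. For $\varphi=\tilde Z-\tilde u$, multiplication by a cut-off function gives
\begin{equation}\label{up}
\|\Pi_F\varphi\|^2\le C\sum_i\Big(\rho_i^{n-2}\sup_{B_i}\varphi^2+\rho_i^n\sup_{B_i}|\nabla\varphi|^2\Big).
\end{equation}

Assume first that $v(x)\ne0$. Since $\Pi_F\tilde u=\tilde u$ on $F$, the Sobolev inequality gives $\|\Pi_F\tilde u\|^2\ge c\sum\rho_i^{n-2}$. The dilations centered at $x$ provide $Z\in\cZ$ with $Z(x)=v(x)$. For this $Z$ the right hand side of \eqref{up} is $o(\sum\rho_i^{n-2})$, contrary to \eqref{orth}.

Assume now that $v(x)=0$. Then $\nabla v(x)\neq0$, and $\|\Pi_F\tilde u\|^2\ge\int_F|\nabla\tilde u|^2\ge c\sum\rho_i^n$. The map $Z\mapsto(Z(x),\nabla Z(x))$ is onto. Indeed, in a chart centered at $x$, translations produce any value, while dilations and rotations produce the value zero and any gradient. Let the direction from $z_1$ to $z_2$ converge to a unit vector $e$. We impose on $Z$ the $n+1$ linear equations
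$$\varphi(z_1)=0,\qquad\frac{\varphi(z_2)-\varphi(z_1)}{|z_2-z_1|}=0,\qquad\nabla\varphi(x)\cdot e'=0\quad\text{for }e'\perp e.$$
They converge to the surjective system $Z(x)=v(x)$, $\nabla Z(x)=\nabla v(x)$. So they have a convergent sequence of solutions. For these solutions, $\nabla\varphi=o(1)$ and $\varphi=o(\rho_i)$ on $B_i$. The right hand side of \eqref{up} is then $o(\sum\rho_i^n)$, again contrary to \eqref{orth}.

\emph{Step 3: the scale.} We have $g_\ep(0)\to x_1$ and $g_\ep(\infty)\to x_2\ne x_1$. An element of $G$ fixing $0$ and $\infty$ is a rotation times a dilation. Hence $g_\ep=h_\ep\circ S_{\la,0}$, where $h_\ep$ converges to some $h\in G$. Since $\rho_i\to0$, both $r_1=\ep/\la$ and $r_2=\la$ tend to zero. By hypothesis $\Sigma=\emptyset$, so $h$ has a type $a$.

The left hand side of \eqref{dPhi} vanishes at $h_\ep$. Divide by $\sigma=\max_ir_i^{a_i}$ and let $\theta_i=\lim r_i^{a_i}/\sigma$. The quotients $q_i/\sigma$ are bounded, by the independence of the $ds_i$. In the limit,
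$$\theta_1d\Psi_1+\theta_2d\Psi_2=0\quad\text{on }T_h\cM_a .$$
Testing with the dilation gives $\theta_1a_1\Psi_1(h)=\theta_2a_2\Psi_2(h)$. As $\max\theta_i=1$, both $\theta_i$ are positive. Thus $\la/\la_\ep$ has a finite positive limit. We absorb this factor in $h_\ep$ and repeat the argument with $\la=\la_\ep$. Then $\theta_1=\theta_2=1$, so $h$ is a critical point of $\Psi|_{\cM_a}$. The energy is computed as in the proof of (i).
\end{proof}

\subsection*{Arbitrary profiles}
In the rest of this section $Q$ may be degenerate. The next lemma rests on the following observation: after adding a small multiple of $|v|^{p-1}$ to $\Lambda$, a multiple of $v$ is a solution whose linearization has no kernel at all.

\begin{lemma}\label{robust}
For every $\eta>0$ there are $\tau>0$ and a finite union $E$ of disjoint closed balls in $\R^n\setminus\{0\}$ with the following property. If $F$ is closed and $\kappa(F)<\tau$, the equation $u=T_{E\cup F}f(u)$ has a solution with $\|u-v\|<\eta$.
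\end{lemma}

\begin{proof}
Any solution satisfies $\|u-v\|^2=\int|u|^{p+1}-2f(v)u+|v|^{p+1}$. It is therefore enough to find one close to $v$ in $L^q$. For $s>0$ put
$$T=(\Lambda+s|v|^{p-1})^{-1},\qquad v^s=(1+s)^{\frac1{p-1}}v .$$
Then $v^s=Tf(v^s)$. The linearized equation $\phi=T(f'(v^s)\phi)$ reads
$$\Lambda\phi=\big(p+(p-1)s\big)|v|^{p-1}\phi .$$
This weighted eigenvalue problem has discrete spectrum, so $\phi=0$ if $s>0$ is small. Fix such an $s$, with $v^s$ close to $v$. By the Fredholm alternative and the implicit function theorem, $u=T'f(u)$ has a solution close to $v^s$ in $L^q$ whenever $T'$ is close to $T$ in $\mathcal L(L^{2n},L^q)$.

We use the following case of the theorem of Dal Maso and Malusa \cite{DMM}. Let $D'\subset\R^n$ be a bounded domain and $V\ge0$ a bounded function. Then there are finite unions $E_l$ of disjoint closed balls in $D'$ such that, for each right hand side in $L^2(D')$, the Dirichlet solutions for $-\Delta$ in $D'\setminus E_l$ converge in $L^2(D')$ to the Dirichlet solution for $-\Delta+V$ in $D'$.

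Apply this with $V=s|Q|^{p-1}$ in the annuli $\{1/l<|y|<l\}$. Their complements $F_l$ in $S^n$ satisfy $\kappa(F_l)\to0$, so $\bigcup H_{F_l}$ is dense in $H$. A diagonal argument gives finite unions $E_l$ of disjoint closed balls in $\R^n\setminus\{0\}$ such that $T_{E_l\cup F_l}\to T$ strongly on $L^2(S^n)$. These operators are symmetric and uniformly bounded from $L^2$ to $H$. By Rellich's theorem they converge in the norm of $\mathcal L(L^2,L^2)$. They are also uniformly bounded from $L^n$ to $L^\infty$, so by interpolation they converge in $\mathcal L(L^{2n},L^q)$. Take $E=E_l$ with $l$ large. Two applications of \eqref{cap3} show that $T_{E\cup F}$ is close to $T$ when $\kappa(F)$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Let $Q^1,Q^2,\dots$ be a dense sequence in the set of solutions of \eqref{Y}. Given $\ep$, let $E^i$ and $\tau_i$ be provided by Lemma \ref{robust} for $Q^i$ and $\eta=\ep$, where $1\le i\le1/\ep$. For small $\la\in(0,\ep)$, the sets $\la^iE^i$ are disjoint and contained in $B(0,\ep)$. For each $i$, the set
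$$\la^{-i}\Big(\bigcup_{j\ne i}\la^jE^j\cup\{|x|\ge\ep\}\cup\{\infty\}\Big)$$
shrinks to $\{0,\infty\}$ as $\la\to0$. We fix $\la$ so that its capacity is less than $\tau_i/2$ for every $i$.

Join all the balls of $\bigcup\la^iE^i$ in a chain by disjoint smooth arcs in $B(0,\ep)$. Thicken the arcs to thin tubes and round the corners. This produces a hole $K^\ep$ diffeomorphic to a ball. Arcs have zero capacity, since $n\geq3$. If the tubes are thin enough, then for every $\Omega\supset B(0,\ep)$ and every $i\le1/\ep$, the complement of $\la^{-i}(\Omega\setminus K^\ep)$ has the form $E^i\cup F$ with $\kappa(F)<\tau_i$. So there is a solution in $\la^{-i}(\Omega\setminus K^\ep)$ within distance $\ep$ of $Q^i$. Given $Q$, choose $i\le1/\ep$ minimizing $\|Q^i-Q\|$, and put $\la_\ep=\la^i$.

(ii) For $y\in\R^n\setminus\{0\}$, define $e_y\in\cZ^*$ by $e_y(Z)=Q(y)Z_1(y)$. We claim that these functionals generate $\cZ^*$ as a convex cone. If not, there is $Z\in\cZ\setminus\{0\}$ with $vZ\ge0$ everywhere. But $\langle v,Z\rangle$ equals both $\int f(v)Z$ and $p\int f(v)Z$, so $\int|v|^{p-1}vZ=0$. Then $vZ\equiv0$, hence $\Lambda Z=0$ and $Z=0$. This proves the claim.

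Finitely many of these functionals, say $e_{y_1},\dots,e_{y_m}$ with distinct $y_j$, already generate $\cZ^*$ as a cone. Let $K_1=\bar B(0,1)$ and $e(Z)=\sum_{i=1}^2\cp(K_i)v_i(0)Z_i(0)$. Writing $-e-\sum e_{y_j}$ as a nonnegative combination, we find $t^0\in(0,\infty)^m$ with $e+\sum t_j^0e_{y_j}=0$. Relabel the points so that $e_{y_1},\dots,e_{y_N}$ is a basis. Let $(t_1,\dots,t_N)$ vary in a small closed ball around $(t^0_1,\dots,t^0_N)$, keep $t_j=t_j^0$ for $j>N$, and define $\rho_j$ by $t_j=\cp(K_1)\rho_j^{n-2}$.

Let $F(t)$ be the complement of the domain in the statement, dilated by $\ep^{-1/2}$. By \eqref{exact} and Proposition \ref{exp}, applied with the charts $\pi_1$, $\pi_2$ and $\pi_1(y_j+\cdot)$,
$$\ep^{-\frac{n-2}2}\int\chi_{F(t)}Z=e(Z)+\sum_{j=1}^m t_je_{y_j}(Z)+o(\|Z\|)=\sum_{j=1}^N(t_j-t_j^0)e_{y_j}(Z)+o(\|Z\|),$$
uniformly in $t$. The projections $P_{F(t)}$ are strongly continuous in the radii, so the left hand side is continuous in $t$. For small $\ep$, Brouwer's theorem gives $t$ with $\chi_{F(t)}=0$. The estimates follow from \eqref{energy}.
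\end{proof}

\section{The linear problem: proof of Proposition \ref{lin}}\label{S6}

After identifying $\cY$ with $\R^N$, the operator $L$ is a compact perturbation of the identity in each of the three spaces. Suppose that $L(\phi,\chi)=0$. Then $\Lambda\phi-f'(v)\phi=\chi$, so $\int\chi Z=0$ for all $Z\in\cZ$, and thus $\chi=0$. Now $\phi\in\cZ$ and $\ell(\phi)=0$, so $\phi=0$. Hence $L$ is invertible.

The second component of $(L_{F,V}-L)(\phi,\chi)$ is zero, and the first is
$$T_F\big((f'(v)-V)\phi\big)+\Pi_F\Lambda^{-1}\big(f'(v)\phi+\chi\big).$$
The first term is small by H\"older's inequality. Here we use that $T_F$ is uniformly bounded from $L^{\frac{2n}{n+2}}$ to $H$ and from $L^{2n}$ to $L^\infty$, and that $T_\emptyset$ maps $L^{2n}$ to $C^{1,1/2}$. The second term vanishes if $F=\emptyset$, and it is small in $L^q$ by \eqref{cap3}. It is small in $H$ because, by \eqref{cap2},
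$$\|\Pi_F\Lambda^{-1}\varphi\|^2=\int\varphi\,\Pi_F\Lambda^{-1}\varphi\le o(1)\|\varphi\|_{L^2}\|\Pi_F\Lambda^{-1}\varphi\|.$$
This proves the proposition.\qed

\section{The nonlinear problem: proof of Propositions \ref{non} and \ref{red}}\label{S7}

\begin{proof}[Proof of Proposition \ref{non}]
\emph{Step 1: existence.} Consider
$$\mathcal F(u,\chi)=\big(u-T_F(f(u)+\chi),\ \ell(u-v)\big)$$
on $\mathcal X\times\cY$, with $\mathcal X=H$ or $\mathcal X=L^q$. Its derivative is $L_{F,f'(u)}$. Moreover $\mathcal F(v,0)=(\Pi_Fv,0)$ tends to zero with $\kappa(F)$, by \eqref{cap1} and \eqref{cap3}. By Proposition \ref{lin}, ${\rm Id}-L^{-1}\mathcal F$ is a uniform contraction of a fixed small ball around $(v,0)$ when $\kappa(F)$ is small. Its fixed point tends to $(v,0)$ as $\kappa(F)\to0$. In $H$, the fixed point depends continuously on $P_F$.

For the fixed point in $L^q$, we have $\tilde u=\Lambda^{-1}(f(u)+\chi)\to v$ in $C^{1,1/2}$. Hence $u=P_F\tilde u\to v$ in $H$, and the two fixed points coincide for small $\kappa(F)$. Put
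$$\omega=u-v,\qquad V=\int_0^1f'(v+t\omega)\,dt .$$
Then $V\to f'(v)$ in $L^{2n}$, and
\begin{equation}\label{diff}
\Lambda(\tilde u-v)=V\omega+\chi .
\end{equation}

\emph{Step 2: proof of \eqref{energy}.} Let $\phi=\omega+\Pi_Fv=T_F(V\omega+\chi)$. Then
$$L_{F,V}(\phi,\chi)=\big(-T_F(V\,\Pi_Fv),\ \ell(\Pi_Fv)\big).$$
Since $V$ is bounded in $L^n$, the right hand side is $O(\|\Pi_Fv\|_{L^2})$ in $H\times\R^N$. Proposition \ref{lin} and \eqref{cap2} give $\|\phi\|+|\chi|=o(\|\Pi_Fv\|)$. Using also \eqref{diff}, we obtain
$$\|\omega\|=(1+o(1))\|\Pi_Fv\|,\qquad\|\omega\|_{L^2}+\|\tilde u-v\|=o(\|\Pi_Fv\|).$$
Finally, $J'(v)=0$ and $u$ is bounded in $L^q$, so Taylor's formula and H\"older's inequality give $\cE(F)=\frac12\|\omega\|^2+O(\|\omega\|_{L^2}\|\omega\|)$. This proves \eqref{energy}.

\emph{Step 3: proof of \eqref{exact}.} For $Z\in\cZ$, let $(\tilde Z,\chi')=L_{\emptyset,V}^{-1}(0,\ell(Z))$. Since $L(Z,0)=(0,\ell(Z))$, Proposition \ref{lin} gives $\tilde Z\to Z$ in $C^{1,1/2}$. We have $\Lambda\tilde Z=V\tilde Z+\chi'$ and $\ell(\omega)=0$, so
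$$\langle u-v,\tilde Z\rangle=\int V\omega\tilde Z .$$
On the other hand, \eqref{diff} and $\ell(\tilde Z)=\ell(Z)$ give
$$\langle\tilde u-v,\tilde Z\rangle=\int V\omega\tilde Z+\int\chi Z .$$
Subtracting, and using $\tilde u-u=\Pi_F\tilde u$, we obtain \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
By right invariance it suffices to work near the identity, uniformly in $F$. Put $\chi_j^g=|g'|^{\frac{n+2}2}\chi_j\circ g$. These functions depend smoothly on $g$, and
\begin{equation}\label{dual}
\int g^*\varphi\,\chi_j^g=\int\varphi\chi_j\qquad\text{for all }\varphi\in H.
\end{equation}
Write $\chi_{gF}=\sum c_j\chi_j$. The function $\hat u=g^*u_{gF}\in H_F$ solves
$$\hat u=T_F\Big(f(\hat u)+\sum c_j\chi_j^g\Big),\qquad\int\hat u\chi_j^g=\int v\chi_j .$$
The set $F$ in this system is fixed, and $f':H\to L^{n/2}$ is H\"older continuous on bounded sets. By Proposition \ref{lin} and the implicit function theorem, $(\hat u,c)$ is a $C^{1,\gamma}$ function of $g$, with uniform bounds. Along any curve in $G$,
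$$\dot\Phi=\sum c_j\int\chi_j^g\,\frac{d\hat u}{dt}=-\sum c_j\int\hat u\,\frac{d\chi_j^g}{dt}.$$
So $\Phi$ is of class $C^{2,\gamma}$, with uniform bounds. At the identity, differentiation of \eqref{dual} turns this formula into
$$\partial_X\Phi=\int\chi_F\,Xu_F .$$
As $\kappa(F)\to0$, we have $Xu_F\to Xv$ in $L^2$. By nondegeneracy $X\mapsto\ell(Xv)$ is onto, so $|\nabla\Phi|$ and $|\chi_F|$ are comparable. Finally, let $Z_X\in\cZ$ be defined by $\ell(Z_X)=\ell(Xu_F)$. Then $Z_X\to Xv$, and \eqref{exact} gives \eqref{grad} with $\zeta_X=\tilde Z_X$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{fat}
Let $K\subset S^n$ be the closure of a nonempty smooth open set. There is $c>0$ such that $|gK|\ge c\,(\diam gK)^n$ for all $g\in G$.
\end{lemma}

\begin{proof}
Up to rotations on both sides, $g$ is a dilation. Hence $|g'(x)|$ is uniformly comparable to $\mu(\mu+|x-z|)^{-2}$, for some $z\in S^n$ and $0<\mu\le1$. Let $d=\mu+\dist(z,K)$. The identity
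\begin{equation}\label{chord}
|gx-gy|^2=|g'(x)|\,|g'(y)|\,|x-y|^2
\end{equation}
gives $\diam gK\le C\mu/d$. By smoothness, $K$ contains a ball of radius $cd$ within distance $Cd$ of $z$. Its image has measure at least $c(\mu/d^2)^nd^n$.
\end{proof}

We now recall the facts about the crowns that we need. Let $v$ correspond to $Q_k$, and let $\bar v=\beta^{\frac1{p-1}}$ be the constant which corresponds to $U$. By \cite{dMPP} (see also \cite[Section 2]{DM}), $v$ is even in $x_2,\dots,x_{n+1}$ and invariant under the rotation $O_k$ of angle $2\pi/k$ in the $(x_1,x_2)$-plane. As $k\to\infty$,
\begin{equation}\label{cr1}
\Big|v-\bar v+\sum_{j=1}^kb_j\Big|\le o(1)\Big(1+\sum_{j=1}^kb_j\Big),\qquad0<b_j(x)\le\frac{C\mu^{\frac{n-2}2}}{(\mu+|x-\xi_j|)^{n-2}}.
\end{equation}
Here the $\xi_j$ form a regular polygon on the great circle $\mathcal S$ in the $(x_1,x_2)$-plane, and
\begin{equation}\label{cr2}
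\mu^{\frac{n-2}2}\sum_{j\ne1}|\xi_j-\xi_1|^{2-n}\le C,\qquad k\mu^{\frac{n-2}2}\to0 .
\end{equation}
By \cite{MW}, for an unbounded set of $k$ the kernel at $Q=Q_k$ is spanned by
\begin{equation}\label{cr3}
z_0=\tfrac{n-2}2Q+y\cdot\nabla Q,\qquad\partial_jQ,\qquad|y|^2\partial_iQ-2y_iz_0,\qquad y_i\partial_jQ-y_j\partial_iQ,
\end{equation}
with $i=1,2$ and $1\le j\le n$. These are the crowns in Theorem \ref{T2}(iii).

\begin{lemma}\label{crown}
Let $k$ be large and in this set, let $a=(n-2,n-2)$, and let $S'=S^n\cap\{x_1=x_2=0\}$. Then $\cK=\{h\in\cN_a:\ h(0)=-h(\infty)\in S'\}$ is a maximum set. For $h\in\cK$ we have $h^*Q_k(y)=d^{-\frac{n-2}2}Q_k(Oy/d)$, with $O\in SO(n)$ and $d$ as in Theorem \ref{T2}{\rm(iii)}.
\end{lemma}

\begin{proof}
\emph{Step 1: $v$ is invariant under the rotations of $(x_3,\dots,x_{n+1})$.} Fix $3\le l\le n$. By \eqref{cr3}, the $O_k$-invariant elements of $\cZ$ which are odd in $x_l$ form a space of dimension at most one. Let $X$ generate the rotations of the $(x_l,x_{n+1})$-plane, and let $X'$ be the conformal field $\nabla x_l$. Both $Xv$ and $X'v$ lie in this space. We have $X'v\ne0$, because $(e^{tX'})^*v\rightharpoonup0$ as $t\to\infty$. Since $Xv$ is odd and $X'v$ is even in $x_{n+1}$, it follows that $Xv=0$. These rotations generate the whole group.

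\emph{Step 2: $v>\bar v$ on $S'$.} The function $w=v-\bar v$ solves
$$-\Delta w-nw=e:=f(\bar v+w)-f(\bar v)-f'(\bar v)w .$$
By \eqref{cr1} and \eqref{cr2}, $w\le o(1)$, and $w\to0$ locally uniformly outside $\mathcal S$. Also $\sum b_j\le C+\max b_j$. Hence
$$\int\Big(\sum b_j\Big)^p\le C\sum\int(b_j+b_j^p)\le Ck\mu^{\frac{n-2}2}\to0,$$
and so $m:=\|e\|_{L^1}\to0$. By symmetry, $w$ is orthogonal to the coordinate functions, which span the kernel of $\Delta+n$. Therefore $\|w\|_{L^s}\le Cm$ for $s=\frac n{n-1}$. In particular $m>0$.

Fix $M$ such that $e<0$ wherever $w<-M$. Elsewhere $|e|\le Cw^2\le C|w|^s$, so the integral of $|e|$ over $\{w\geq-M\}$ is $o(m)$. Near the poles $\pm P=(0,\dots,0,\pm1)$, interior estimates give $|w|\le Cm$, hence $|e|\le Cm^2$. The set $\{w<-M\}$ shrinks to $\mathcal S$, which lies in the equator.

Let $\mathcal G$ be the solution of $(-\Delta-n)\mathcal G=\delta_P+\delta_{-P}$ which depends only on $|x_{n+1}|$. Green's formula with $x_{n+1}$ on the upper hemisphere shows that $\mathcal G=-|S^{n-1}|^{-1}$ on the equator. Thus
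$$2w(P)=\int\mathcal G\,e=\big(|S^{n-1}|^{-1}+o(1)\big)m>0.$$
By Step 1, $v$ is constant on $S'$, which contains $P$.

\emph{Step 3: conclusion.} By \eqref{chord}, on $\cN_a$ we have
$$\Psi(h)=\sqrt{\cp(K_1)\cp(K_2)}\;\big|\Theta(h(0),h(\infty))\big|,\qquad\Theta(x,y)=v(x)v(y)|x-y|^{n-2}.$$
Use normal coordinates $\xi,\zeta\in\R^n$ at $-P$ and $P$. By symmetry and Step 1, $\nabla v$ vanishes at both poles, and the Hessian of $v$ there is $-b\,{\rm diag}(1,1,0,\dots,0)$. Step 2 gives $2b=f(v(P))-\beta v(P)>0$. So $(-P,P)$ is a critical point of $\log\Theta$, with Hessian
$$-\frac b{v(P)}\big(\xi_1^2+\xi_2^2+\zeta_1^2+\zeta_2^2\big)-\frac{n-2}4|\xi+\zeta|^2 .$$
This form is nonpositive. Its kernel is the tangent space to $\{(x,-x):x\in S'\}$, which is an orbit of the group in Step 1. Hence $\cK$ is a maximum set.

If $h\in\cK$, Step 1 allows us to assume that $h$ fixes $0$ and $\infty$, without changing $h^*v$. Then $h(y)=Oy/d$ for some $d>0$. Since $Q_k$ equals its Kelvin transform, the condition $\Psi_1=\Psi_2$ reads $\cp(K_1)d^{2-n}=\cp(K_2)d^{n-2}$.
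\end{proof}

\end{document}
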